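\documentclass[preprint,aps,amsmath,prd,nofootinbib]{revtex4-2}
\usepackage{amsmath,amssymb,bm}
\newcommand{\beq}{\begin{equation}}
\newcommand{\eeq}{\end{equation}}
\newcommand{\eq}[1]{Eq.~(\ref{#1})}

\begin{document}

\title{Muonium Hyperfine Prediction without the Muon Mass Uncertainty}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The 515 Hz uncertainty of the theoretical prediction for muonium hyperfine splitting is dominated by the muon mass. We show that the mass drops out of one hyperfine Zeeman line at 16.06 T, and predict this line to be $43\,273\,050(35)$ Hz. This is equivalent to 70 Hz in the splitting, a sevenfold improvement. We find the smallest amplification of experimental errors in any mass-independent test, reconcile the CODATA uncertainties of 271 Hz and 51 Hz with the 515 Hz, and reduce the uncertainty of the zero-field prediction to 474 Hz.
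\end{abstract}

\maketitle

Hyperfine splitting (HFS) in the ground state of muonium is free of nuclear structure effects. Both its measurement and its calculation in quantum electrodynamics (QED) have reached the level of $10^{-8}$. The comparison between them is ten times less accurate, because the calculation needs the muon mass. The two LAMPF experiments \cite{Mariam,Liu} measured Zeeman transitions and gave
\beq\label{exp}
\Delta\nu_{ex}=4~463~302~776~(51)~\mbox{Hz},\qquad
\left(\frac{m_\mu}{m_e}\right)_{ex}=206.768~277~(24).
\eeq
The theoretical expression \cite{EGS} is the Fermi frequency times a series of corrections,
\beq\label{qed}
\Delta\nu_{th}=\frac{16}{3}\alpha^2cR_\infty\frac{\rho}{(1+\rho)^3}
\left[1-\frac{3\alpha}{\pi}\rho\ln\frac1\rho+\ldots\right],\qquad \rho=\frac{m_e}{m_\mu},
\eeq
where only the leading recoil correction is displayed. With all known QED, hadronic and weak contributions, Eides \cite{Eides19,Eides25} obtained
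\beq\label{anchor}
\Delta\nu_{th}=4~463~302~873~(511)~(70)~(2)~\mbox{Hz}.
\eeq
The uncertainties come from the mass ratio, the uncalculated terms and $\alpha$. They add up to 515 Hz, or $1.2\times10^{-7}$.

Two smaller uncertainties are also in use. The 2014 CODATA adjustment \cite{C14} quotes 271 Hz. Eides \cite{Eides19} traced this number to the use of \eq{qed} in the extraction of the mass ratio and rejected that step as circular, but the disagreement persists \cite{Eides25}. The two latest adjustments \cite{C18,C22} quote 51 Hz for a recommended value, which, as explained in \cite{Eides25}, is not a theoretical prediction. The question matters for the MuSEUM experiment \cite{MuSEUM}, which aims to improve both numbers in \eq{exp}.

Our purpose is to obtain a prediction that is free of the 511 Hz and involves no circularity. The starting point is that HFS and the muon Zeeman energy are both nearly proportional to $\rho$, and one transition frequency contains their difference. The ingredients are old. The Breit--Rabi formula \cite{BR} has a level crossing near 16 T, familiar from muon spin spectroscopy \cite{Patterson}, and the weak dependence of its position on the muon moment can be read off that formula. The field at which the lines are stationary in $B$, used in \cite{DeVoe}, is a different one. To our knowledge the predictions at the $10^{-8}$ level, the bound on error amplification and the exact relation between the three uncertainties given below are new.

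We first separate the effect of the mass from the effect under test. Let $\nu_0$ be the central value in \eq{anchor}. We take it as the value of the full theoretical expression at $r_0=206.768~277$ and the measured muon anomaly $a_\mu$. Write $\rho=(1+\epsilon)/r_0$. The true splitting is then
\beq\label{model}
\Delta\nu=\nu_0+K\epsilon+d,
\eeq
where $d$ contains everything missing from the theoretical expression. In the Standard Model $d=0(70)$ Hz, and New Physics would add to it. Differentiating \eq{qed} we find
\beq\label{K}
\frac{K}{\nu_0}=1-\frac{3\rho}{1+\rho}-\frac{3\alpha}{\pi}\rho\left(\ln\frac1\rho-1\right)=0.98542,
\qquad K=4398.2~\mbox{MHz}.
\eeq
The other corrections change $K/\nu_0$ by less than $10^{-5}$. Terms quadratic in $\epsilon$ are below 0.01 Hz for $|\epsilon|\lesssim10^{-6}$ and will be dropped.

In a magnetic field the electron spin $\bm S$ and the muon spin $\bm I$ are governed by
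\beq\label{H}
H/h=\Delta\nu\,\bm S\cdot\bm I+f_eS_z-f_\mu I_z .
\eeq
As usual we specify the field by the free proton resonance frequency $f_p$. We use $|\mu_e/\mu_p|=658.210~687~89(19)$, $a_e=1.159~652~180\times10^{-3}$ \cite{C22}, $a_\mu=1.165~920~715\times10^{-3}$ \cite{FNAL}, and the binding corrections to the $g$-factors collected in \cite{C14}. Then $f_e=\gamma_ef_p$ and $f_\mu=\gamma_\mu(1+\epsilon)f_p$, with
\beq\label{gammas}
\begin{split}
\gamma_e&=\left|\frac{\mu_e}{\mu_p}\right|(1-17.5926\times10^{-6})=658.199~108~25,\\
\gamma_\mu&=\left|\frac{\mu_e}{\mu_p}\right|\frac{1+a_\mu}{1+a_e}\,\frac{1-17.6254\times10^{-6}}{r_0}=3.183~289~126~3 .
\end{split}
\eeq
Put $f=f_e+f_\mu$. The eigenvalues of \eq{H} are $\Delta\nu/4\pm(f_e-f_\mu)/2$ (levels 1 and 3) and $-\Delta\nu/4\pm\sqrt{\Delta\nu^2+f^2}/2$ (levels 2 and 4). The two muon spin-flip frequencies are
\beq\label{lines}
\nu_{12}=\frac{\Delta\nu}{2}-f_\mu-\frac w2,\qquad
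\nu_{34}=\frac{\Delta\nu}{2}+f_\mu+\frac w2,\qquad w=\sqrt{\Delta\nu^2+f^2}-f .
\eeq
Define $\tan\theta=\Delta\nu/f$ and $G=(1+\cos\theta)f_\mu$. Since $\partial w/\partial\Delta\nu=\sin\theta$ and $\partial w/\partial f_\mu=\cos\theta-1$, the deviations from the reference frequencies $\nu^0_{ij}$, calculated at $\epsilon=d=0$, are
\beq\label{lin}
\begin{split}
\nu_{12}-\nu_{12}^0&=\tfrac12\left[(1-\sin\theta)K-G\right]\epsilon+\tfrac12(1-\sin\theta)\,d,\\
\nu_{34}-\nu_{34}^0&=\tfrac12\left[(1+\sin\theta)K+G\right]\epsilon+\tfrac12(1+\sin\theta)\,d .
\end{split}
\eeq
The mass disappears from $\nu_{12}$ when
\beq\label{magic}
(1+\cos\theta)f_\mu=(1-\sin\theta)K .
\eeq
The strong-field solution of this equation is $f_p=684.03$ MHz. We choose the round value $f_p=684$ MHz, or $B=16.065$ T. Here $\sin\theta=0.009866$, $\cos\theta=0.999951$, and
\beq\label{resp}
\nu_{12}-\nu_{12}^0=(0.1~\mbox{MHz})\,\epsilon+0.495\,d .
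\eeq
The line keeps half of the sensitivity to $d$, while its sensitivity to the mass is more than $10^4$ times smaller than in \eq{model}.

At such a field \eq{H} needs a correction. To first order in $\bm B$, rotational and time-reversal invariance allow only the two Zeeman terms already written. In second order the field deforms the atom and changes the hyperfine coupling. Corrections of this order were calculated for an infinitely heavy nucleus by Moskovkin and Shabaev \cite{MS}. We need only the nonrelativistic limit, and derive it here with the reduced mass $m_r$ included.

For a neutral atom at rest the diamagnetic perturbation is $e^2(\bm B\times\bm r)^2/8m_r$ \cite{Lamb}. The orbital Zeeman term vanishes on the axially symmetric states involved. In reduced atomic units the perturbation is
\[
V=\frac{b^2r^2}{12}(1-P_2),\qquad b=\frac{eB}{m_r^2\alpha^2}=\frac{B}{2.32795\times10^5~\mbox{T}},
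\]
where $P_2$ is the Legendre polynomial of the polar angle. Write the wave function as $(1+\chi)e^{-r}/\sqrt\pi$. First-order perturbation theory requires $-\frac12\nabla^2\chi+\partial_r\chi=b^2/4-V$ and $\langle\chi\rangle=0$. Substitution, with $\langle r^2\rangle=3$ and $\langle r^3\rangle=15/2$, verifies the solution
\beq
\chi=\frac{b^2}{12}\left(\frac{11}{2}-r^2-\frac{r^3}{3}\right)+\frac{b^2}{72}\left(3r^2+2r^3\right)P_2 .
\eeq
The spin-spin operator in the same units is
\[
\Delta\nu\left[\pi\delta(\bm r)\,\bm S\cdot\bm I+\frac38\,\frac{3(\bm S\cdot\hat{\bm r})(\bm I\cdot\hat{\bm r})-\bm S\cdot\bm I}{r^3}\right].
\]
The contact term changes by the fraction $2\chi(0)=11b^2/12$. For the tensor term we need
\[
\left\langle \frac{P_2}{r^3}\right\rangle=2\cdot\frac{b^2}{72}\cdot\frac15\left\langle \frac3r+2\right\rangle=\frac{b^2}{36}.
\]
This adds the fraction $b^2/48$ to the coupling along the field and $-b^2/96$ to the transverse coupling. Hence
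\beq
A_\parallel=\Delta\nu\left(1+\frac{15}{16}b^2\right),\qquad
A_\perp=\Delta\nu\left(1+\frac{29}{32}b^2\right).
\eeq
In \eq{lines}, $A_\parallel$ replaces $\Delta\nu$ in the first term and $A_\perp$ replaces it in $w$. The resulting shift is
\beq\label{dia}
\nu_{12}^{dia}=\frac{\Delta\nu\,b^2}{2}\left(\frac{15}{16}-\frac{29}{32}\sin\theta\right).
\eeq
It equals 9.9 Hz at 16.065 T, where $b^2=4.762\times10^{-9}$. At the LAMPF fields it is about 0.1 Hz and can be neglected.

The four contributions to the line at $f_p=684$ MHz are
\[
\frac{\nu_0}{2}-f_\mu-\frac w2+\nu_{12}^{dia}
=\left(2~231~651~436.5-2~177~369~762.4-11~008~633.8+9.9\right)\mbox{Hz},
\]
and we obtain our main result
\beq\label{main}
\nu_{12}^{th}(f_p=684~\mbox{MHz})=43~273~050~(35)~\mbox{Hz}.
\eeq
The uncalculated terms in HFS contribute $0.495\times70$ Hz to the uncertainty, $\alpha$ contributes 1 Hz, and $\mu_e/\mu_p$ contributes 0.6 Hz. We allow another 2 Hz for omitted Zeeman corrections.\footnote{This is an estimate, like the 70 Hz. The omitted terms have the natural sizes $\alpha^5f_\mu\approx0.05$ Hz, $\alpha^4\rho f_\mu\approx0.03$ Hz and $\alpha^2b^2\Delta\nu\approx0.001$ Hz, up to logarithms. The second-order hyperfine interaction with Zeeman-shifted denominators has the scale $(\Delta\nu/cR_\infty)^2f_e\approx0.8$ Hz.} Dividing the total by the response 0.495, we see that \eq{main} is equivalent to an uncertainty of 70 Hz in HFS, in place of 515 Hz.

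There is no circularity in \eq{main}. The number $r_0$ serves only as an expansion point. If the mass ratio is instead taken from the optical $1S$--$2S$ interval, $206.768~38(17)$ \cite{Meyer}, then by \eq{resp} the prediction moves by less than 0.1 Hz, with an uncertainty of about 0.1 Hz. No measurement of muonium hyperfine structure is needed.

The nearby crossing of levels 1 and 2 gives the result in a form whose relative uncertainty can be compared directly with that of \eq{anchor}. By \eq{lines}, $\nu_{12}$ vanishes when $\Delta\nu(f_e-f_\mu)=2f_ef_\mu$, that is, at
\beq
f_p^\times=\frac{\Delta\nu}{2}\left[\frac{1}{\gamma_\mu(1+\epsilon)}-\frac1{\gamma_e}\right]
=697~661~530.0~\mbox{Hz}\times\left(1-0.0194\,\epsilon+\frac{d}{\nu_0}\right).
\eeq
At this field, 16.386 T, \eq{dia} gives 10.3 Hz and $\partial\nu_{12}/\partial f_p=-3.168$. The crossing therefore moves up by 3.2 Hz, and
\beq\label{cross}
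f_p^\times=697~661~533~(11)~\mbox{Hz},\qquad \delta=1.6\times10^{-8}.
\eeq
The mass ratio in \eq{exp} contributes only 1.6 Hz to this uncertainty.

A smaller theoretical uncertainty would be of little use if it came with a larger experimental one, so we next consider how errors of the measured lines propagate. Take any set of transitions $\nu_i$ between the four levels, measured at any fields not exceeding $B$, zero field included. Let $\hat d=\sum_ia_i(\nu_i-\nu_i^0)$ be an estimate of $d$ that does not depend on the mass. This means
\[
\sum_ia_i\frac{\partial\nu_i}{\partial\Delta\nu}=1,\qquad
\sum_ia_i\left(K\frac{\partial\nu_i}{\partial\Delta\nu}+f_{\mu,i}\frac{\partial\nu_i}{\partial f_\mu}\right)=0,
\]
and therefore $\sum_ia_if_{\mu,i}\,\partial\nu_i/\partial f_\mu=-K$. By the Hellmann--Feynman theorem $\partial\nu_i/\partial f_\mu$ is a difference of two expectation values of $I_z$, so its magnitude is at most one. It follows that
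\beq\label{bound}
\sum_i|a_i|\ge\frac{K}{f_\mu(B)}=\frac{32.45~\mbox{T}}{B}.
\eeq
The sum on the left is the error amplification factor. If a line measured with $N_i$ muons has an independent error $\sigma/\sqrt{N_i}$, the Cauchy--Schwarz inequality shows that the error of $\hat d$ is at least $\sigma\sum_i|a_i|/\sqrt{\sum_iN_i}$, with equality for $N_i\propto|a_i|$.

The bound is practically attained. For the pair $\nu_{12},\nu_{34}$ at one field, \eq{lin} gives the unique coefficients
\beq\label{a}
a_{12}=1+(1+\sin\theta)\frac KG,\qquad a_{34}=1-(1-\sin\theta)\frac KG .
\eeq
When $a_{34}\le0$ the amplification is $2K/G$, which exceeds the bound only by the factor $2/(1+\cos\theta)$. At the 1.7 T field of LAMPF and MuSEUM ($f_p=72.32$ MHz) the mass-independent test reads
\beq\label{museum}
\hat d=11.46\,(\nu_{12}-1~897~539~842~\mbox{Hz})-7.68\,(\nu_{34}-2~565~763~031~\mbox{Hz}),
\eeq
and the Standard Model predicts $0(70)$ Hz for it. The amplification is 19.15, against the bound 19.10. Thus no other choice of lines at or below 1.7 T can gain more than about 0.2\%. At the field in \eq{magic}, $a_{34}=0$ and the amplification is 2.02. For the same $\sigma$, the single line in \eq{main} reaches a given statistical accuracy with 90 times fewer muons.

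The same equations settle the disagreement about the uncertainty at zero field. Let $y_+$ and $y_-$ be the deviations of the measured $\nu_{34}+\nu_{12}$ and $\nu_{34}-\nu_{12}$ from their reference values. Apart from experimental errors,
\beq
y_+=K\epsilon+d,\qquad y_-=(G+K\sin\theta)\epsilon+d\sin\theta,
\eeq
and \eq{a} becomes $\hat d=(1+K\sin\theta/G)\,y_+-(K/G)\,y_-$. Consider any linear prediction $P=\nu_0+py_++qy_-$ that is correct for all $\epsilon$ when $d=0$. This requires $pK+q(G+K\sin\theta)=K$. Writing $q=\lambda K/G$ and solving for $p$, we find that all such predictions form one family,
\beq\label{family}
P_\lambda=\Delta\nu_{ex}-\lambda\hat d,\qquad \langle P_\lambda\rangle=\Delta\nu-\lambda d .
\eeq
Its three relevant members are the following.

For $\lambda=1$ the mass is extracted from the Zeeman effect alone, and $\langle P_1\rangle$ does not depend on $d$. This is the prescription of \cite{Eides19,Eides25}.

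For $\lambda=\lambda_C\equiv G/(G+K\sin\theta)$ we have $p=0$. The mass is extracted from $\nu_{34}-\nu_{12}$ with the help of the HFS theory. This is the earlier CODATA prescription, as identified in \cite{Eides19}.

A least-squares adjustment selects the member of smallest variance, $\lambda={\rm cov}(y_+,\hat d)/({\rm var}\,\hat d+u^2)$, where $u$ is the uncertainty assigned to the uncalculated terms. For the 1999 data in Table~\ref{t} this is $\lambda=-0.001$, and for the 1982 data it is smaller still. The adjustment therefore returns the measured splitting and its uncertainty.

\begin{table}[t]
\caption{\label{t}LAMPF data as compiled in \cite{C14} (first four rows) and quantities derived from them. Frequencies other than $f_p$ are in Hz. Only experimental uncertainties are shown.}
\begin{ruledtabular}
\begin{tabular}{lcc}
 & 1982 \cite{Mariam} & 1999 \cite{Liu}\\ \hline
$f_p$ (MHz) & 57.972 993 & 72.320 000\\
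$\nu_{34}+\nu_{12}$ & 4 463 302 880(160) & 4 463 302 765(53)\\
$\nu_{34}-\nu_{12}$ & 627 994 770(140) & 668 223 166(57)\\
correlation coefficient & 0.227 & 0.195\\ \hline
$\nu^0_{34}-\nu^0_{12}$ & 627 994 668 & 668 223 189\\
$y_+,\ y_-$ & $7,\ 102$ & $-108,\ -23$\\
$\sin\theta,\ K/G$ & $0.11563,\ 11.957$ & $0.09291,\ 9.573$\\
$\lambda_C$ & 0.420 & 0.529\\
$P_1-\nu_0$ & $1210(1638)$ & $-124(538)$\\
$P_{\lambda_C}-\nu_0$ & $512(703)$ & $-117(289)$\\
$\hat d$ & $-1203(1630)$ & $16(535)$
\end{tabular}
\end{ruledtabular}
\end{table}

Table~\ref{t} reproduces the published numbers. The weighted mean of $P_1$ is $\nu_0+6(512)$ Hz, in agreement with \eq{anchor}. The weighted mean of $P_{\lambda_C}$ has an experimental uncertainty of 267 Hz and an average $\lambda_C=0.513$. By \eq{family} the CODATA estimate $u=85$ Hz enters multiplied by $\lambda_C$, and
\beq
\sqrt{267^2+(0.513\times85)^2}~\mbox{Hz}=271~\mbox{Hz}.
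\eeq
The weighted mean of $\hat d$ is $-103(509)$ Hz. Averaged with the prior $0(85)$ Hz it gives $-3(84)$ Hz, close to the adjusted $\delta_{th}({\rm Mu})=-4(83)$ Hz of \cite{C18,C22}. This answers a question raised in \cite{Eides25}: 83 Hz is compatible with a total of 51 Hz because the fitted $d$ and $K\epsilon$ are anticorrelated, and their sum is measured directly.

According to \eq{family}, the difference between experiment and prediction is exactly $\lambda\hat d$. For a given experiment, every $\lambda\neq0$ yields the same number of standard deviations and the same bound on $d$. The 271 Hz is thus a legitimate Standard Model uncertainty, but that prediction absorbs half of any anomaly and offers no gain in sensitivity over the 515 Hz. The recommended value with 51 Hz absorbs the whole anomaly. Its comparison with a future zero-field result will check the consistency of two experiments, and will say nothing about a constant New Physics contribution.

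The zero-field prediction itself can be improved, while keeping it independent of $d$, by including the other determinations of the mass that do not use the HFS theory. These sources are well known \cite{C98}, and the connection between muonium and muon $g-2$ was exploited in the opposite direction in \cite{DOS}. Recent results make the $g-2$ source the second most accurate one.

The storage ring experiments measure the product $a_\mu m_e/m_\mu$. The world average $a_\mu=116~592~071.5(14.5)\times10^{-11}$ was obtained with $m_\mu/m_e=206.768~2827(46)$ \cite{FNAL}. Dividing out that input, together with its uncertainty, leaves the product known to $1.22\times10^{-7}$. The Standard Model value $a_\mu=116~592~052(36)\times10^{-11}$ \cite{BMW} then gives $m_\mu/m_e=206.768~248(69)$. We also use $\mu_\mu/\mu_p=3.183~344~1(17)$ from muon precession in liquid bromine \cite{Klempt}, noting that $\epsilon=0$ corresponds to $\mu_\mu/\mu_p=3.183~345~23$. The last input is the $1S$--$2S$ mass ratio quoted above. The values of $K\epsilon$ from LAMPF, $g-2$, precession and $1S$--$2S$ are, respectively,
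\[
0(511),\qquad 614(1461),\qquad -1567(2349),\qquad -2191(3616)~\mbox{Hz}.
\]
Treated as independent, they average to $-36(469)$ Hz with $\chi^2=1.0$ for three degrees of freedom. Including the uncalculated terms we obtain
\beq\label{zero}
\Delta\nu_{th}=4~463~302~837~(474)~\mbox{Hz}.
\eeq
This number assumes that there is no New Physics in the added observables. The uncertainty becomes 489 Hz with the consensus value $a_\mu=116~592~033(62)\times10^{-11}$ \cite{WP25}, and 500 Hz without $g-2$.

The gain in \eq{zero} is only 8\%. The sevenfold gain belongs to \eq{main} and \eq{cross}, and requires a measurement at 16 T that has not been made. These predictions refer to an isolated atom at rest, so shifts in a stopping gas must be removed as at LAMPF. The field must also be known accurately. From \eq{lines}, $B\,\partial\nu_{12}/\partial B=-2166$ MHz, so a relative field error of $10^{-8}$ imitates $|d|=44$ Hz. The $4.8\times10^{-8}$ achieved at 1.45 T in \cite{FNAL} would correspond to 210 Hz, and $1.6\times10^{-8}$ is needed to match the theory. We have not studied the design of such an experiment.

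We have also calculated no new zero-field QED term, and the 70 Hz estimate is taken over from \cite{Eides19}. With the muon mass removed, this estimate is the only significant theoretical uncertainty left, and any reduction of it will carry over directly to \eq{main}. The weak interaction contribution of $-65$ Hz \cite{weak} shifts the line by $-32$ Hz, which is already comparable to the uncertainty of the prediction.

\end{document}
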